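\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\rA}{{\rm A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{\bf Fuzzy Spheres as Ground States \\[3mm]
of Branes on Group Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-energy dynamics of $N$ point-like branes on a compact group
manifold is governed by a matrix action with a Yang-Mills and a
Chern-Simons term. Its absolute minimum is known for SU(2). For groups of
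higher rank, Monnier conjectured that the minimum is again a single fuzzy
2-sphere, placed in the su(2) subalgebra of a long root. We prove this for
every compact non-abelian group and all sufficiently large $N$. We obtain
the exact minimum and show that the minimizer is unique up to symmetries.
No ansatz is made for the matrices. The threshold for $N$ depends on the
group and is not computed.
\end{abstract}

\section{Introduction}

Branes in a background flux can lower their energy by expanding into
branes of higher dimension \cite{Mye}. On a group manifold this effect is
accessible to world-sheet methods. Alekseev, Recknagel and Schomerus
computed the effective action of the massless open strings at large level
and found a sum of Yang-Mills and Chern-Simons terms for finite matrices
\cite{ARS1,ARS2}. Representations of the Lie algebra solve its equations
of motion. For SU(2), they concluded that a stack of $N$ point-like branes
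can decay into a single spherical brane.
\smallskip

This leaves the question of which condensate has the lowest energy. For
SU(2) the answer is the irreducible representation \cite{SU2}. More
recently, Phan classified all local minima of a massive version of the
same three-matrix model \cite{Pha}. Groups of higher rank behave
differently. They admit symmetry breaking solutions \cite{AFQS}, and a
fuzzy 2-sphere can lie below the fuzzy conjugacy classes \cite{Kim,Mon}.
\smallskip

The strongest results we know for general groups are those of Monnier
\cite{Mon}. He bounded the action from below by a group dependent multiple
of $-(N^3-N)$. He also found that, at the irreducible representation of a
long-root su(2), the second variation is positive apart from symmetry
directions. He conjectured that this solution is the absolute minimum for
every compact simple group. His bound does not reach the conjectured
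coefficient, and the existence of a minimum was left open.
\smallskip

In this paper we show that a minimum always exists, and we prove Monnier's
conjecture, together with uniqueness, for each group and all but finitely
many $N$. The result is exact at finite $N$. Our proof does not estimate
the threshold, so the conjecture remains open for small $N$.
\smallskip

The strategy is borrowed from the geometry of surfaces. Our inequality is
a matrix relative of Almgren's isoperimetric inequality in higher
codimension \cite{Alm}. The bound on eigenvalue gaps plays the role of the
sharp Wente estimate \cite{Top}. The dimension count in Section 3 follows
the pattern of White's proof of the closure theorem \cite{Whi}, and the
rescaling in Section 4 is the blow-up method of minimal surface theory
\cite{All}. What has to be supplied are estimates that make these ideas
work for matrices about which no smoothness is known.
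\smallskip

The plan is as follows. Section 2 states the theorem and derives spectral
estimates that hold for all $N$. In Section 3 we show that solutions of
low energy become two-dimensional at large $N$ and concentrate near a
3-plane. Section 4 turns this into an exact statement. The consequences
for brane condensation are given in Section 5.

\section{Matrices, spectra, and fuzzy spheres}

Let $\g$ be a non-abelian compact Lie algebra of dimension $d$ with an
invariant inner product, and put $f(u,v,w)=([u,v],w)$. The non-zero
eigenvalues of $\ad e$ have the form $\ii\alpha(e)$, where $\alpha$ is a
root of a Cartan subalgebra containing $e$. We scale the metric so that
the longest roots have length one. Then
\begin{equation}\label{comass}
 |f(u,v,w)|\ \le\ |u|\,|v|\,|w| \ .
\end{equation}
An orthonormal triple with $f(e_1,e_2,e_3)=1$ will be called a
{\it long-root frame}. The su(2) of any longest root contains one.
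Conversely, (\ref{comass}) forces such a triple to obey
$[e_i,e_j]=\epsilon_{ijk}e_k$. Thus $\ad e_i$ has the eigenvalue $\ii$, so
that $e_i$ is a longest root. All roots other than $\pm e_i$ satisfy
$|\alpha(e_i)|<1$. Since these numbers are weights of su(2),
\begin{equation}\label{half}
 |[e_i,v]|\ \le\ \tfrac12\,|v| \qquad\text{for}\quad v\perp e_1,e_2,e_3\ .
\end{equation}
These facts are well known, see \cite{Tas,Mon}.
\smallskip

A configuration is a linear map $X$ from $\g$ to the Hermitian $N\times N$
matrices, $N\ge2$. Its components in an orthonormal basis are
$X_a=X(e_a)$. We write $|A|^2=\tr A^\dagger A$ and denote the operator
norm by $\|A\|$. Repeated Lie algebra indices are summed, and $C,c$ stand
for positive constants independent of $N$. The action of \cite{ARS1,ARS2}
for $N$ point-like branes is
\begin{equation}\label{action}
 S=\frac E4-\frac T3\ ,\qquad E=\sum_{a,b}|B_{ab}|^2\ ,\qquad
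 T=f_{abc}\tr X_aB_{bc}\ ,\qquad B_{ab}=-\ii[X_a,X_b]\ .
\end{equation}
Its equations of motion are
\begin{equation}\label{eom}
 [X_a,[X_a,X_b]]\ =\ f_{bcd}\,B_{cd}\ .
\end{equation}
Multiplying by $X_b$ and taking the trace shows that solutions have $E=T$
and $S=-E/12$.
\smallskip

Let $L_i$ generate an irreducible $N$-dimensional representation of su(2),
with $[L_i,L_j]=\ii\epsilon_{ijk}L_k$. The eigenvalues of $L_3$ and the
sum of their squares are
$$ \ell_n=n-\frac{N+1}2\quad(1\le n\le N)\ ,\qquad
 \kappa=\frac{N(N^2-1)}{12}\ . $$
A {\it long-root sphere} is a configuration
$X(e)=(e,e_i)L_i+(e,z){\bf 1}$, where $e_i$ is a long-root frame and
$z\in\g$. It has $E=T=6\kappa$ and $S=-\kappa/2$.

\stmt{Theorem}{The action $S$ attains its minimum for every $N$. There is
a number $N_0(\g)$ such that for $N\ge N_0(\g)$ every configuration obeys
\begin{equation}\label{main}
 S(X)\ \ge\ -\frac{N(N^2-1)}{24}\ ,
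\end{equation}
with equality if and only if $X$ is a long-root sphere.}

After optimizing the scale of $X$, the bound (\ref{main}) becomes the
sharp inequality $T^4\le\frac12N(N^2-1)E^3$.
\smallskip

We begin with a property of spectra. For a Hermitian matrix $H$ with
eigenvalues $h_1\le\dots\le h_N$, let $\delta_n=h_{n+1}-h_n$. We call $H$
{\it tight} if $\tr H=0$ and all $\delta_n\le1$. Its {\it deficit} is
$D(H)=\kappa-|H|^2$.

\stmt{Lemma 1}{A tight matrix satisfies
\begin{gather}
 \|H\|\le\tfrac12(N-1)\ ,\qquad \|H\|^3\le3|H|^2\ ,\qquad
 \max_n|h_n-\ell_n|^3\le3D(H)\ ,\label{tight1}\\
 \tfrac12\sum_n n(N-n)(1-\delta_n)\ \le\ D(H)\ \le\ N^2(\ell_N-h_N)\ .
 \label{tight2}
\end{gather}}

\pf Since the trace vanishes, $h_N=N^{-1}\sum_n n\delta_n\le(N-1)/2$. From
$h_{N-k}\ge h_N-k$ for $0\le k\le h_N$ we get $|H|^2\ge h_N^3/3$. The same
holds for $-H$, which proves the first two bounds. The increasing sequence
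$g_n=\ell_n-h_n$ is again the spectrum of a tight matrix, and
$\sum g_nh_n\ge0$ by Chebyshev's sum inequality. Hence
$$ \sum g_n^2\ \le\ \sum g_n\ell_n\ \le\ D(H)\ \le\ 2\sum g_n\ell_n\ . $$
The third bound now follows from the second, applied to $g$. Summation by
parts gives
$2\sum g_n\ell_n=\sum n(N-n)(1-\delta_n)\le N^2g_N$, and this proves
(\ref{tight2}). \eop

Given $X$, decompose $\C^N$ into orthogonal irreducible invariant
subspaces and remove the trace of each $X_a$ on each of them. We call the
result {\it centred}. Centring changes neither the $B_{ab}$ nor $S$.

\stmt{Lemma 2}{Let $[X_a,[X_a,X_b]]+\mu X_b=f_{bcd}B_{cd}$ with $\mu\ge0$.
After centring, $X$ solves the same equation and $X(e)$ is tight for every
unit vector $e$.}

\pf For $\mu=0$ the equation is unaffected by centring. For $\mu>0$ it
forces all block traces to vanish from the start.

Suppose first that $X$ is irreducible. Work in an ordered eigenbasis of
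$H=X(e)$, and let $P_n$ project onto the basis vectors with index greater
than $n$. Any two matrices obey
\begin{equation}\label{cut}
 \tr P_n[A,A']\ =\ \sum_{k>n\ge l}\bigl(A_{kl}A'_{lk}-A_{lk}A'_{kl}\bigr)\ .
\end{equation}
Let $v_{kl}\in\C^d$ have components $(X_a)_{kl}$. We multiply the
$e$-component of the equation by $P_n$ and take the trace. This gives
$$ 2\sum_{k>n\ge l}(h_k-h_l)|v_{kl}|^2+\mu\tr P_nH
 =-2\ii\sum_{k>n\ge l}f(e,v_{kl},\bar v_{kl})
 \ \le\ 2\sum_{k>n\ge l}|v_{kl}|^2\ , $$
because the matrix $f(e,\cdot,\cdot)$ has norm at most one. The last sum
is positive by irreducibility. Moreover $\tr P_nH\ge0$ and
$h_k-h_l\ge\delta_n$. Therefore $\delta_n\le1$.

It remains to note that a direct sum of tight matrices is tight. Indeed,
within its own block every positive eigenvalue has a smaller one at
distance at most one, and every negative eigenvalue has a larger one at
distance at most one. \eop

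The existence of a minimum follows. A minimizer of $S$ on a ball
$\sum|X_a|^2\le R^2$ solves the equation of Lemma 2 with a Lagrange
multiplier $\mu\ge0$. After centring it lies in the compact set
$\|X_a\|\le N/2$, whatever the value of $R$. The minimum of $S$ on this
set is thus the absolute minimum.
\smallskip

Let us call a centred solution of (\ref{eom}) {\it low-lying} if
$S\le-\kappa/2$. Since $E=T\le C(\sum|X_a|^2)^{1/2}E^{1/2}$, it satisfies
\begin{equation}\label{apriori}
 6\kappa\ \le\ E\ \le\ CN^3\ .
\end{equation}
We shall show that for large $N$ every low-lying solution is a long-root
sphere. This implies the theorem. A centred minimizer is low-lying, and if
it is a long-root sphere then there was only one block, so that centring
was an overall translation.
\smallskip

One more estimate is needed. It is a three-matrix inequality that improves
when one of the matrices has few large eigenvalues.

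\stmt{Lemma 3}{Let $H,U,V$ be Hermitian, $B=-\ii[U,V]$ and $\tau>0$. If
$H$ has $n$ eigenvalues of modulus greater than $\tau$, then
\begin{equation}\label{local}
 4\tr HB\ \le\ |[H,U]|^2+|[H,V]|^2+|B|^2+4\tau^2N+n(2\tau+n)^2\ .
\end{equation}}

\pf Define a function $g$ on ${\rm spec}(H)\cup\{0\}$ by $g(0)=0$ and the
rule that $g$ increases by $\min(2\delta,1)$ across a gap of length
$\delta$. For $s=h-h'\ge0$ we have $\min(2s,1)\le g(h)-g(h')\le2s$. It
follows that $g(h)-g(h')\ge2s-s^2$ for either sign of $s$. Put
$Z=(U+\ii V)/\sqrt2$, so that $B=[Z,Z^\dagger]$. Then
$$ 2\tr HB-|[H,Z]|^2=\sum_{k,l}\bigl(2(h_k-h_l)-(h_k-h_l)^2\bigr)|Z_{kl}|^2
 \ \le\ \tr g(H)B\ . $$
Now use $2\tr g(H)B\le|B|^2+|g(H)|^2$ and
$2|[H,Z]|^2=|[H,U]|^2+|[H,V]|^2$. Finally, $|g(h)|\le2\tau$ for
$|h|\le\tau$, and $|g(h)|\le2\tau+n$ for the other $n$ eigenvalues. \eop

\section{Low-lying branes -- semi-classical geometry}

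Consider any sequence of low-lying solutions with $N\to\infty$. We pass to
subsequences freely. Let $y^2$ be the sum of all but the three largest
eigenvalues of the Gram matrix $\tr X_aX_b$. The aim of this section is to
show that
\begin{equation}\label{flat}
 y^2\ =\ o(N^3)\ .
\end{equation}

We first construct a commutative limit. Put
$$ x_a=2X_a/N\ ,\qquad b_{ab}=2B_{ab}/N\ ,\qquad
 \langle A\rangle=N^{-1}\tr A\ ,\qquad \|A\|_2=N^{-1/2}|A|\ . $$
Lemmas 1 and 2 and (\ref{apriori}) give $\|x(e)\|\le|e|$,
$\|b_{ab}\|_2\le C$ and $\|[x_a,x_b]\|\le CN^{-1/2}$.

The $b_{ab}$ also commute with the $x_c$ in the limit. To see this, note
that $\nabla_a=[X_a,\cdot\,]$ is self-adjoint for the trace inner product
and that $[\nabla_c,\nabla_a]=\ii[B_{ca},\cdot\,]$. The Jacobi identity
yields
$$ \sum_{a,b,c}|\nabla_cB_{ab}|^2=-2\tr\bigl(B_{ab}\nabla_c\nabla_aB_{bc}\bigr)
 =2\sum_b|\nabla_aB_{ab}|^2-2\ii\tr\bigl(B_{ab}[B_{ca},B_{bc}]\bigr)\ . $$
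By (\ref{eom}) the right hand side is at most $C(E+E^{3/2})\le CN^{9/2}$.
Hence $\|[x_c,b_{ab}]\|_2^2\le CN^{-1/2}$.
\smallskip

For a polynomial $p(\xi)$ on $\g$, let $\hat p$ be the symmetrically
ordered polynomial in the $x_a$. The preceding bounds and the Leibniz rule
show that
\begin{equation}\label{symbol}
 \|\hat p\,\hat q-\widehat{pq}\,\|\to0\ ,\qquad
 \Bigl\|\frac N{2\ii}[\hat p,\hat q]
 -\widehat{\partial_ap\,\partial_bq}\;b_{ab}\Bigr\|_2\to0\ .
\end{equation}
Along a subsequence, $4E/N^3$ tends to a number $\cE\ge2$, and for all
real polynomials
\begin{equation}\label{limits}
 \langle\hat p\rangle\to\int p\,d\nu\ ,\qquad
 \langle b_{ab}\,\hat p\,b_{ab}\rangle\to\int p\,d\beta\ ,\qquad
 \langle\hat p\,b_{ab}\rangle\to\int p\,\Theta_{ab}\,d\nu\ .
\end{equation}
Here $\nu$ is a probability measure and $\beta$ a finite positive measure
on the closed unit ball of $\g$. Indeed, each of the first two limiting
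functionals $\Lambda$ obeys $0\le\Lambda((\xi,e)^2p^2)\le\Lambda(p^2)$ for
unit $e$. Multiplication by the $(\xi,e)$ therefore defines commuting
self-adjoint contractions for the inner product $\Lambda(pq)$, and the
spectral theorem provides the measure. The third functional is bounded on
$L^2(\nu)$ by the Cauchy-Schwarz inequality. It defines a real
antisymmetric tensor $\Theta$ with
\begin{equation}\label{theta}
 \int|\Theta|^2d\nu\ \le\ \cE\ =\ \int f_{abc}\,\xi_a\Theta_{bc}\,d\nu\ ,
 \qquad |\Theta|^2=\sum_{a,b}\Theta_{ab}^2\ .
\end{equation}
The equality is the limit of $E=T$.
\smallskip

Two further properties pass to the limit. First, $\tr[\hat p,x_b]=0$
implies
\begin{equation}\label{closed}
 \int\partial_a\phi\;\Theta_{ab}\,d\nu\ =\ 0
\end{equation}
for polynomials $\phi$, and by approximation for all $C^1$ functions.
Second, let $\phi_1,\phi_2,\phi_3$ be $C^1$ functions supported in a ball
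$Q$, with $|\nabla\phi_i|\le1$. We claim that
\begin{equation}\label{iso}
 I:=\int\phi_1\,\Theta_{ab}\,\partial_a\phi_2\,\partial_b\phi_3\,d\nu
 \ \le\ \nu(Q)^{1/2}\bigl(d^2\beta(Q)+\nu(Q)\bigr)\ .
\end{equation}
To prove this, apply Lemma 3 to
$(H,U,V)=\frac N2(\hat p_1,\hat p_2,\hat p_3)$ and $\tau=Nt/2$. The
eigenvalue distribution of $\hat p_1$ tends to the distribution of $p_1$
under $\nu$, so that $\limsup n/N\le m:=\nu\{|p_1|\ge t\}$. After division
by $N^3/4$, eqs.\ (\ref{symbol}) and (\ref{limits}) give
$$ 4\int p_1\Theta_{ab}\,\partial_ap_2\,\partial_bp_3\,d\nu\ \le\
 d^2\sum_{i<j}\int|\nabla p_i|^2|\nabla p_j|^2d\beta+4t^2+4m(t+m)^2\ . $$
Let $p_i$ tend to $s\phi_i$ in $C^1$ on the unit ball, with $s>0$.
Eventually $m\le\nu(Q)$. Then let $t\to0$. We obtain
$4s^3I\le3d^2s^4\beta(Q)+4\nu(Q)^3$. The choice $s=\nu(Q)^{1/2}$ proves
(\ref{iso}), the case $\nu(Q)=0$ being trivial.
\smallskip

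Together, these two properties exclude limiting branes of dimension four
or more.

\stmt{Lemma 4}{The tensor $\Theta$ has rank at most two, $\nu$-almost
everywhere.}

\pf Let $Q_r$ be the closed ball of radius $r$ around a point $z$. By the
differentiation theorems for Radon measures \cite[Sections 1.6, 1.7]{EG},
$\nu$-almost every $z$ satisfies, as $r\to0$,
$$ \int_{Q_r}|\Theta-\Theta(z)|\,d\nu=o(\nu(Q_r))\ ,\qquad
 \beta(Q_r)=O(\nu(Q_r))\ ,\qquad r^d=O(\nu(Q_r))\ . $$
Suppose that $\Theta(z)$ has rank at least four at such a point, and
choose $a,b$ with $\Theta_{ab}(z)>0$.

We first bound $\nu(Q_r)$ from below. There are arbitrarily small radii
with $\nu(Q_{4r})\le4^{d+1}\nu(Q_r)$, since otherwise
$\nu(Q_r)=O(r^{d+1})$. Take $\phi_i(\xi)=r\psi_i((\xi-z)/r)$ with fixed
profiles obeying $|\nabla\psi_i|\le1$. We choose them so that $\phi_1\ge0$
is supported in $Q_{2r}$ and equals $cr$ on $Q_r$, while $\phi_2,\phi_3$
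are supported in $Q_{4r}$ and equal $c(\xi-z)_a$, $c(\xi-z)_b$ on
$Q_{2r}$. For the selected radii, (\ref{iso}) gives
$$ \bigl(c^3\Theta_{ab}(z)-o(1)\bigr)\,r\,\nu(Q_r)\ \le\ C\nu(Q_r)^{3/2}\ . $$
Hence $\nu(Q_r)\ge c'r^2$ along a sequence $r\to0$, with $c'>0$.

We now bound $\nu(Q_r)$ from above. If $v$ lies in the range of
$\Theta(z)$ and $\phi$ is supported in $Q_r$, then (\ref{closed}) implies
$$ \Bigl|\int v_a\partial_a\phi\,d\nu\Bigr|\ \le\
 C|v|\,\sup|\nabla\phi|\int_{Q_r}|\Theta-\Theta(z)|\,d\nu\ . $$
Fix $\eps<1/4$. Let $0\le\phi\le1$ be supported in $Q_{2\eps r}$, with
$\phi=1$ on $Q_{\eps r}$ and $|\nabla\phi|\le2/(\eps r)$. Translating
$\phi$ by such a vector $v$, $|v|\le r/2$, changes its integral only by
$o(\nu(Q_r))$. At least $c\eps^{-4}$ of these translates have disjoint
supports, with $c$ independent of $\eps$. Therefore
$\limsup_{r\to0}\nu(Q_{\eps r})/\nu(Q_r)\le\eps^4/c$. For small $\eps$
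this is less than $\eps^3$, and iteration gives $\nu(Q_r)=O(r^3)$. This
contradicts the lower bound. \eop

By Lemma 4 we can write $\Theta_{ab}=\vartheta(u_av_b-u_bv_a)$ at almost
every point, with $u,v$ orthonormal. Then (\ref{comass}) gives
$f_{abc}\xi_a\Theta_{bc}\le\sqrt2\,|\xi|\,|\Theta|$. We insert this into
(\ref{theta}) and use the Cauchy-Schwarz inequality to find
\begin{equation}\label{saturate}
 2\ \le\ \cE\ \le\ 2\int|\xi|^2d\nu\ \le\ 2\ .
\end{equation}
So $\nu$ is supported on the unit sphere of $\g$.
\smallskip

The matrix $q_{ab}=\int\xi_a\xi_b\,d\nu=\lim4N^{-3}\tr X_aX_b$ has trace
one. Its eigenvalues are at most $1/3$, because $|X(e)|^2\le\kappa$ for
unit $e$. If $e$ lies in the support of $\nu$, the largest eigenvalue of
$x(e)$ tends to one. Then $D(X(e))=o(N^3)$ by (\ref{tight2}), so that
$q(e,e)=1/3$. The support of $\nu$ thus lies in the eigenspace of $q$ with
eigenvalue $1/3$, and $q$ vanishes on the orthogonal complement. As
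$\tr q=1$, the rank of $q$ is three. This proves (\ref{flat}).

\section{Low-lying branes -- the exact ground state}

We must still exclude small transverse deformations, which could lower the
energy at subleading order in $N$. For each low-lying solution choose a
basis of $\g$ that diagonalizes the Gram matrix, with the three largest
eigenvalues first and with $\varphi:=f_{123}\ge0$. The indices $i,j$ now
run over $1,2,3$, and $r,s,t$ over the transverse directions. Thus
$y^2=\sum_r|X_r|^2$. Put $\sigma=(1-\varphi^2)^{1/2}$. From (\ref{comass})
we have $\sum_af_{ija}^2\le1$ and hence $|f_{ijr}|\le\sigma$.
\smallskip

Let $E'$ and $T'$ collect the terms of $E$ and $T$ with at least one
transverse index, and let $D=\sum_iD(X_i)$. Completing a square in
$E=2T-E$ gives
$$ E\ =\ 2\varphi^2(3\kappa-D)
 -\sum_{i,j}|B_{ij}-\varphi\,\epsilon_{ijk}X_k|^2-E'+2T'\ . $$
The tensor $\tr X_aB_{bc}$ is totally antisymmetric, so in each term of
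$T'$ we may place a transverse index on $X$. Together with (\ref{apriori})
this yields
$$ 6\kappa\sigma^2+2\varphi^2D+\sum_{i,j}|B_{ij}-\varphi\,\epsilon_{ijk}X_k|^2+E'
 \ \le\ 2T'\ \le\ Cy\bigl(\sigma N^{3/2}+\sqrt{E'}\bigr)\ . $$
Consequently each term on the left is at most $Cy^2$.
\smallskip

If $y=0$, they all vanish. Then $e_1,e_2,e_3$ is a long-root frame and the
$X_i$ represent su(2). By (\ref{tight1}) the spectrum of $X_3$ is
$\{\ell_n\}$, so the representation is irreducible. Hence {\it a low-lying
solution with $y=0$ is a long-root sphere}. This recovers the known result
for su(2) and all $N$. It also settles $N=2$ for all $\g$, since the
traceless Hermitian $2\times2$ matrices form a space of dimension three.
\smallskip

If the theorem were false, there would therefore be a sequence of
low-lying solutions with $N\to\infty$ and $y>0$. We assume this for the
rest of the section. By (\ref{flat}) we have $\sigma\to0$. With
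$R_{ij}=B_{ij}-\epsilon_{ijk}X_k$, our estimates become
\begin{equation}\label{excess}
 \sigma^2N^3+D+\sum_{i,j}|R_{ij}|^2+E'\ \le\ Cy^2\ =\ o(N^3)\ .
\end{equation}
We may assume that the bases converge. The first three vectors then tend
to a long-root frame.
\smallskip

From now on, polynomials depend only on $\xi_1,\xi_2,\xi_3$, and $e$
denotes a unit vector in $\R^3$. We have $D(X(e))\le D$. By
(\ref{tight1}), the eigenvalues of $x(e)$ become uniformly distributed on
$[-1,1]$. Since the powers of the $(\xi,e)$ span all polynomials,
$\langle\hat p\rangle$ tends to the average of $p$ over the unit sphere
$S^2$. Let $\cL_i$ be the angular momentum operators,
$\cL_i\xi_j=\ii\epsilon_{ijk}\xi_k$. The Leibniz rule and (\ref{excess})
give
\begin{equation}\label{deriv}
 \bigl\|[X_i,\hat p]-\widehat{\cL_ip}\,\bigr\|_2+\|[X_r,\hat p]\|_2
 \ =\ O(yN^{-3/2})\ \to\ 0\ .
\end{equation}

Consider the normalized transverse fields $W_r=X_r/y$. They satisfy
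$\sum_r|W_r|^2=1$ and $|[X_a,W_r]|\le C$. Because
$N^{-1/2}|\tr\hat pW_r|\le\|\hat p\|_2$, there are functions
$w_r\in L^2(S^2)$ such that, along a subsequence,
$$ N^{-1/2}\tr\hat p\,W_r\ \to\ \int_{S^2}p\,w_r\qquad\text{for all } p\ . $$
The $X_r$ are traceless and orthogonal to the $X_i$. Hence $w_r$ contains
no spherical harmonics of spin $0$ or $1$.
\smallskip

The transverse equations of motion read
$$ [X_i,[X_i,W_r]]+2\ii f_{ris}[X_i,W_s]
 =\frac{f_{rij}}y\bigl(\epsilon_{ijk}X_k+R_{ij}\bigr)
 -\bigl[X_s,\,[X_s,W_r]+\ii f_{rst}W_t\bigr]\ . $$
Multiply by $N^{-1/2}\hat p$ and take the trace. In the last term we move
the outer commutator onto $\hat p$, and (\ref{deriv}) shows that it tends
to zero. The term with $R_{ij}$ is $O(\sigma)$. The term with $X_k$ is a
combination of the $\langle\hat p\,x_k\rangle$ with coefficients of order
$\sigma N^{3/2}/y=O(1)$, and we may assume that these converge. On the
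left we move the commutators onto $\hat p$ one at a time, again using
(\ref{deriv}). The result is
$$ \cL_i\cL_i\,w_r+2\ii f_{ris}\,\cL_iw_s\ =\ \text{a linear function of }\xi\ , $$
when tested against polynomials, with $f$ taken in the limiting basis. For
the component $w^J$ of spin $J\ge2$, the bound (\ref{half}) gives, in
$L^2$ norms,
\begin{equation}\label{jacobi}
 J(J+1)\,\|w^J\|^2\ \le\ \sum_i\|w^J\|\,\|\cL_iw^J\|
 \ \le\ \sqrt{3J(J+1)}\ \|w^J\|^2\ .
\end{equation}
Since $J(J+1)>3$, we conclude that all $w_r$ vanish.
\smallskip

This does not yet contradict $\sum|W_r|^2=1$. The norm could escape into
high spins, or into a few states on which the $X_i$ are far from a
representation. The next lemma excludes both possibilities. Let us call a
sequence of complex matrices $W$ {\it null} if
\begin{equation}\label{null}
 |W|+\sum_i|[X_i,W]|=O(1)\ ,\qquad y\,\|W\|=o(N)\ ,\qquad
 \tr\hat p\,W=o(\sqrt N)\ \text{ for all } p\ .
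\end{equation}
Each $W_r$ is null. For the second condition, note that $X_r$ is tight, so
that $\|X_r\|\le(3y^2)^{1/3}=o(N)$.

\stmt{Lemma 5}{Every null sequence satisfies $|W|\to0$.}

\pf If $W$ is null, then so is $Wx_j$. This follows from (\ref{symbol})
and from the estimate $|W[X_i,x_j]|\le|W|+2\|W\|\,|R_{ij}|/N$. We shall
show that
\begin{equation}\label{goal}
 |W(1-x(e)^2)|\ \to\ 0\qquad\text{for every null $W$ and every unit $e$.}
\end{equation}
After a rotation we may take $e=e_3$. Work in an ordered eigenbasis of
$H=X_3$, and put $Z=X_1+\ii X_2$ and $\Omega=[H,Z]-Z$. Then
$|\Omega|\le Cy$ and
\begin{equation}\label{ladder}
 (h_k-h_l-1)Z_{kl}=\Omega_{kl}\ ,\qquad [Z,Z^\dagger]=2H+2R_{12}\ .
\end{equation}

{\it Step 1: good indices.} Fix $0<\eps<1/2$ and $0<\eta\le\sqrt\eps/10$.
Let $I_\eps$ be the set of indices with $\eps N\le n\le(1-\eps)N$. Call a
set of indices {\it small} if it has $O(y^2/N^2)$ elements, where the
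constant may depend on the fixed parameters. By the second condition in
(\ref{null}), the columns of $W$ in a small set contribute $o(1)$ to
$|W|^2$. By (\ref{tight2}), the $n\in I_{\eps/2}$ with $\delta_n<3/4$ form
a small set.

Let $\Gamma_n$ be the set of ordered pairs $(k,l)$ with exactly one entry
greater than $n$. For $\delta_n\ge3/4$ and any matrix $A$ put
$$ \gamma_n(A)^2=\sum_{(k,l)\in\Gamma_n}\frac{|A_{kl}|^2}{|h_k-h_l|}\ . $$
A given pair lies in at most $\frac43|h_k-h_l|$ of these sets. Hence
\begin{equation}\label{sumcuts}
 \sum_{n:\ \delta_n\ge3/4}\gamma_n(A)^2\ \le\ \tfrac43\,|A|^2\ .
\end{equation}
We call $n\in I_\eps$ {\it good} if
$\delta_{n-1},\delta_n,\delta_{n+1}\ge3/4$, if $\gamma_n(\Omega)\le\eta N$,
and if column $n$ and row $n+1$ of $\Omega$ have norm at most $\eta N$.
Since $|\Omega|\le Cy$, the remaining indices in $I_\eps$ form a small set.
\smallskip

{\it Step 2: $Z$ acts as a shift.} Let $n$ be good and put
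$z_n=Z_{n+1,n}$. Every pair in $\Gamma_n$ other than $(n+1,n)$ has
$h_k-h_l\le-3/4$ or $h_k-h_l\ge3/2$. For these pairs (\ref{ladder}) gives
$|Z_{kl}|\le3|\Omega_{kl}|/|h_k-h_l|$. From (\ref{cut}) we then obtain
\begin{equation}\label{flux}
 \bigl|\tr P_n[Z,W]-z_nW_{n,n+1}\bigr|\ \le\ 3\eta N\gamma_n(W)\ ,
\end{equation}
as well as $\tr P_n[Z,Z^\dagger]\le|z_n|^2+12\eta^2N^2$. On the other
hand, (\ref{ladder}), (\ref{tight1}) and (\ref{excess}) show that
$\tr P_n[Z,Z^\dagger]=n(N-n)+o(N^2)$, uniformly in $n$. As
$n(N-n)\ge\eps N^2/2$, it follows for large $N$ that
\begin{equation}\label{shift}
 |z_n|^2\ \ge\ \eps N^2/4\qquad\text{for all good } n\ .
\end{equation}

{\it Step 3: one diagonal of $W$.} The matrices $[Z,W]$ satisfy
$|[Z,W]|=O(1)$, and $\tr\hat p\,[Z,W]=o(\sqrt N)$ by (\ref{deriv}) and
(\ref{null}). If $n/N\to u$, then for a polynomial $p$ in one variable
$$ \|P_n-p(x_3)\|_2^2\ \to\
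 \frac12\int_{-1}^1\bigl|{\bf 1}_{\{\xi>2u-1\}}-p(\xi)\bigr|^2d\xi\ , $$
which can be made arbitrarily small. Passing to convergent subsequences of
$n/N$, we conclude that $\max_n|\tr P_n[Z,W]|=o(\sqrt N)$. Now
(\ref{sumcuts}), (\ref{flux}) and (\ref{shift}) give
$$ \frac{\eps N^2}4\sum_{n\ {\rm good}}|W_{n,n+1}|^2
 \ \le\ o(N^2)+24\,\eta^2N^2|W|^2\ . $$
The other indices in $I_\eps$ contribute $o(1)$ to the sum. We let
$N\to\infty$ and then $\eta\to0$. This proves the case $m=-1$ of the
statement
\begin{equation}\label{diag}
 \sum_{n\in I_\eps}|W_{n+m,n}|^2\ \to\ 0\qquad
 \text{for every null $W$ and every $\eps$.}
\end{equation}
Bounded shifts of the summation range do not matter here, since $\eps$ is
arbitrary.
\smallskip

{\it Step 4: every fixed diagonal.} Let $n$ be good. Apart from $z_n$, all
entries in column $n$ or row $n+1$ of $Z$ have $|h_k-h_l-1|\ge1/2$, and
hence $|Z_{kl}|\le2|\Omega_{kl}|$. If $\rho_k$ is the norm of row $k$ of
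$W$, then
$$ |z_nW_{k,n+1}|\le|(WZ)_{kn}|+2\eta N\rho_k\ ,\qquad
 |z_nW_{kn}|\le|(WZ^\dagger)_{k,n+1}|+2\eta N\rho_k\ . $$
The sequences $WZ/N$ and $WZ^\dagger/N$ are null. Assume (\ref{diag}) for
some $m$. Set $k=n+m$ in the first inequality and $k=n+1+m$ in the second.
We square, sum over good $n$, and use (\ref{shift}) and
$\sum\rho_k^2=|W|^2$. Taking the limits as in Step 3 proves (\ref{diag})
for $m-1$ and $m+1$. Thus it holds for all integers $m$.
\smallskip

{\it Step 5: the remaining entries.} Fix an integer $K\ge1$. Outside a
small set, each $n\in I_\eps$ has $\delta_k\ge3/4$ for all $|k-n|\le K$.
For these $n$,
$$ \sum_{k:\ |k-n|>K}|W_{kn}|^2\ \le\
 \frac{16}{9K^2}\sum_k\bigl|[H,W]_{kn}\bigr|^2\ . $$
We sum over $n$ and use (\ref{diag}) for $|m|\le K$. Letting $N\to\infty$
and then $K\to\infty$ shows that the columns in $I_\eps$ contribute $o(1)$
to $|W|^2$. For $n\notin I_\eps$, the eigenvalue of $1-x_3^2$ lies between
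$0$ and $4\eps+o(1)$ by (\ref{tight1}). Since $\eps$ is arbitrary,
(\ref{goal}) follows.
\smallskip

{\it Step 6: comparing directions.} Write $A\approx A'$ if $|A-A'|\to0$.
Applying (\ref{goal}) to $e_1$, $e_2$ and $(e_1+e_2)/\sqrt2$ gives
$W(x_1x_2+x_2x_1)\approx0$. Because $\|[x_1,x_2]\|\to0$, we have
$Wx_1x_2\approx0$. The sequence $Wx_1$ is null too, so two more
applications of (\ref{goal}) yield
$W\approx Wx_1^2\approx Wx_1x_2^2x_1\approx0$. \eop

Lemma 5 contradicts $\sum_r|W_r|^2=1$. Hence $y=0$ for all low-lying
solutions of sufficiently large size, and the theorem is proved.

\section{Condensation of branes on groups of higher rank}

The theorem applies to stacks of extended branes as well. Let $\g$ be
simple and consider $M$ branes on the fuzzy conjugacy class labelled by a
highest weight $\lambda$. The gauge fields $\rA_a$ act on
$\C^M\otimes V_\lambda$, a space of dimension $N=M\dim V_\lambda$. It
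carries generators $t_a$ with $[t_a,t_b]=\ii f_{abc}t_c$. The effective
action of \cite{ARS1,ARS2} is
\begin{align*}
 \cS_{(M,\lambda)}&=\tfrac14\tr{\rm F}_{ab}{\rm F}_{ab}
 -\tfrac\ii2\,f_{abc}\tr{\rm CS}_{abc}\ ,\\
 {\rm F}_{ab}&=\ii[t_a,\rA_b]-\ii[t_b,\rA_a]+\ii[\rA_a,\rA_b]+f_{abc}\rA_c\ ,\\
 {\rm CS}_{abc}&=[t_a,\rA_b]\rA_c+\tfrac13\rA_a[\rA_b,\rA_c]
 -\tfrac\ii2 f_{abd}\rA_d\rA_c\ .
\end{align*}
In terms of $X_a=t_a+\rA_a$ we have ${\rm F}_{ab}=f_{abc}X_c-B_{ab}$. The
Chern-Simons term equals $T/6-\frac14f_{abc}f_{abd}\tr X_cX_d$ minus its
value at $X=t$. Hence $\cS_{(M,\lambda)}(\rA)=S(t+\rA)-S(t)$. In our
normalization $f_{acd}f_{bcd}=h^\vee\delta_{ab}$, with $h^\vee$ the dual
Coxeter number. Thus $S(t)=-h^\vee N(\lambda,\lambda+2\rho)/12$, where
$\rho$ is the Weyl vector. For $N\ge N_0(\g)$ the theorem gives
\begin{equation}\label{binding}
 \min_{\rA}\ \cS_{(M,\lambda)}\ =\
 -\frac N{24}\Bigl(N^2-1-2h^\vee(\lambda,\lambda+2\rho)\Bigr)\ .
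\end{equation}
Whatever the dimension of the initial conjugacy class, the lowest
condensate is a single 2-sphere. Up to gauge transformations, its only
moduli are its position and the choice of a long-root frame.
\smallskip

For the defining representation of su($n$) and $M=1$, the right hand side
of (\ref{binding}) vanishes. This degeneracy between a fuzzy projective
space and the sphere was observed in \cite{Mon}. It shows that
$N_0({\rm su}(n))>n$ for $n\ge3$. So the uniqueness statement does require
a threshold that depends on the group.
\smallskip

The theorem could not have been obtained by comparing representations of
subalgebras, because there are other solutions. For example, take a
representation of su(3), keep the Cartan generators and multiply the other
six by $s\ne0$. The equations (\ref{eom}) reduce to $1+2s^2=2+s$, which is
solved by $s=-1/2$ as well as by $s=1$.

\section{Conclusion and Outlook}

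For every compact non-abelian group we have determined the absolute
minimum of the effective action of \cite{ARS1,ARS2}, and all its
minimizers, once $N$ exceeds a threshold. The result concerns the action
to leading order in the inverse level, so the level is sent to infinity at
fixed $N$. It identifies the lowest state but does not say which decay
processes reach it.
\smallskip

The Lie algebra entered the proof only through (\ref{comass}) and
(\ref{half}). Let $f$ be any constant 3-form whose maximum on orthonormal
triples is one, as in the dielectric effect with a general flux. The
lemmas of Section 2 and all of Section 3 apply unchanged, and
(\ref{saturate}) gives $\min S=-(1+o(1))N^3/24$. The exact theorem also
holds, provided that for every maximizing triple the forms
$f(e_i,\cdot,\cdot)$ have operator norm below $1/\sqrt2$ on the transverse
space. This is all that the step (\ref{jacobi}) requires.
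\smallskip

The main open problem is the inequality (\ref{main}) for
$3\le N<N_0(\g)$. An explicit value of $N_0$ would require quantitative
versions of the limits in Sections 3 and 4. A proof for all $N$ probably
needs a further idea, since it must be sharp both for the sphere and for
the defining representation of su($N$).

\begin{thebibliography}{99}

\bibitem{Mye} R.C.~Myers, {\it Dielectric-branes}, JHEP 12 (1999) 022,
hep-th/9910053.

\bibitem{ARS1} A.Yu.~Alekseev, A.~Recknagel, V.~Schomerus, {\it Brane
dynamics in background fluxes and non-commutative geometry}, JHEP 05
(2000) 010, hep-th/0003187.

\bibitem{ARS2} A.Yu.~Alekseev, A.~Recknagel, V.~Schomerus, {\it Open
strings and non-commutative geometry of branes on group manifolds},
hep-th/0104054.

\bibitem{SU2} The su(2) theorem is stated in Sections 1 and 2 of
\cite{Mon} and attributed there to reference [18] of that paper. We know
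this work only through Monnier's account. We do not use it, but the
spectral estimates of our Section 2 may overlap with its proof.

\bibitem{Pha} T.V.~Phan, {\it Every irreducible polarized IKKT vacuum is a
fuzzy sphere}, arXiv:2612.41214.

\bibitem{AFQS} A.Yu.~Alekseev, S.~Fredenhagen, T.~Quella, V.~Schomerus,
{\it Non-commutative gauge theory of twisted D-branes}, Nucl.\ Phys.\ B646
(2002) 127, hep-th/0205123.

\bibitem{Kim} Y.~Kimura, {\it Myers effect and tachyon condensation},
hep-th/0309082.

\bibitem{Mon} S.~Monnier, {\it D-branes in Lie groups of rank $>1$},
hep-th/0507159.

\bibitem{Alm} F.~Almgren, {\it Optimal isoperimetric inequalities},
Indiana Univ.\ Math.\ J.\ 35 (1986) 451.

\bibitem{Top} P.~Topping, {\it The optimal constant in Wente's $L^\infty$
estimate}, Comment.\ Math.\ Helv.\ 72 (1997) 316.

\bibitem{Whi} B.~White, {\it A new proof of the compactness theorem for
integral currents}, Comment.\ Math.\ Helv.\ 64 (1989) 207.

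\bibitem{All} W.K.~Allard, {\it On the first variation of a varifold},
Ann.\ of Math.\ 95 (1972) 417.

\bibitem{Tas} H.~Tasaki, {\it Certain minimal or homologically volume
minimizing submanifolds in compact symmetric spaces}, Tsukuba J.\ Math.\ 9
(1985) 117.

\bibitem{EG} L.C.~Evans, R.F.~Gariepy, {\it Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\end{thebibliography}

\end{document}
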